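# A short proof of the Bożejko–Speicher theorem, valid for every Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bożejko and Speicher proved that self-adjoint contractions satisfying the braid relations of a finite, or amenable, Coxeter group define a completely positive map on its group algebra. We derive this from one elementary norm inequality. The same proof works for every Coxeter group, which answers the question left open in their paper.

## 1. Statement and context

Let $(W,S)$ be a Coxeter system with length function $\ell$. Let $(T_s)_{s\in S}$ be self-adjoint contractions on a Hilbert space $H\neq 0$ that satisfy the braid relations
$$
\underbrace{T_sT_{s'}T_s\cdots}_{m\text{ factors}}=\underbrace{T_{s'}T_sT_{s'}\cdots}_{m\text{ factors}}
$$
whenever $s\ne s'$ and $ss'$ has finite order $m$. For a reduced word $w=s_1\cdots s_k$, put $T_w=T_{s_1}\cdots T_{s_k}$. This does not depend on the reduced word [Bou, Ch. IV, §1.5], and
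$$
T_e=1,\qquad T_{w^{-1}}=T_w^*,\qquad \|T_w\|\le 1,\qquad T_{uv}=T_uT_v\ \text{ if }\ \ell(uv)=\ell(u)+\ell(v).
$$

**Theorem.** *For every Coxeter system $(W,S)$ and every finite set $F\subseteq W$, the operator matrix $[T_{x^{-1}y}]_{x,y\in F}$ is positive semidefinite. Equivalently, the linear map $\varphi:\mathbb CW\to B(H)$ with $\varphi(w)=T_w$ is completely positive.*

The two formulations agree because, for $a_i\in\mathbb CW$, $\xi_i\in H$ and $f(y)=\sum_i a_i(y)\xi_i$,
$$
\sum_{i,j}\langle\varphi(a_j^*a_i)\xi_i,\xi_j\rangle=\sum_{x,y}\langle T_{x^{-1}y}f(y),f(x)\rangle .
$$

### Previous results

Bożejko and Speicher proved the theorem for symmetric groups and all other finite Coxeter groups [BS, Theorems 1.1 and 2.1]. In Remark 2 at the end of their Section 2 they extended it to amenable Coxeter groups. In Remark 3 they asked whether it holds for all Coxeter groups.

Their proof reduces the theorem to the invertibility of $P(W)=\sum_wT_w$ for strict contractions. It factors $P(W)$ through each parabolic sum $P(W_J)$, inverts these sums by induction over Coxeter groups, and assembles an inverse of $P(W)$ using Solomon's identity. The amenable case also uses de la Harpe's classification and polynomial growth, to make the sum converge. This is the simplest earlier proof I know of in that generality. Its machinery is reused in [JPS] and [Ran]. For symmetric groups, the invertibility step can also be obtained from Zagier's product formula [Zag].

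Beyond amenable groups, the following cases were known:

- scalar $T_s$, for arbitrary $W$ [BJS, BSz];
- free products of groups of order two [Boż];
- right-angled Coxeter groups, as a special case of Atkinson's theorem on graph products [Atk].

### What is new

1. **A simpler proof.** We compare two truncations of the matrix in the theorem. One keeps the entries for which $x^{-1}y$ has no descent in a set $J$. The other keeps those for which every element of $J$ is a descent. The second is a contracted translate of the first, and the triangle inequality then gives the estimate (4) below. The sums $P(W_J)$, their factorizations and inverses, and the induction over groups are no longer needed. The amenable case needs no classification, growth estimate or infinite series.

2. **All Coxeter groups.** The estimate holds on any finite convex subset of $W$, so amenability plays no role. I know of no earlier answer to the question in [BS].

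Two ingredients are kept from [BS]: the deformation $T_s\mapsto tT_s$, and inclusion–exclusion over descents. The latter is classical in the study of Poincaré series [Sol]. For finite $W$ and $J=S$, identity (2) below corresponds to [BS, Lemma 2.6]. Restriction to convex sets has a scalar precedent in work on Varchenko determinants; see [HKK]. No result of these papers is assumed. We use only textbook facts about Coxeter groups, stated where they are needed.

## 2. The proof

In this section $S$ is finite.

### Notation

Let $D(w)=\{s\in S:\ell(sw)<\ell(w)\}$ be the set of left descents of $w$. For $J\subseteq S$, put
$$
X_J=\{w:J\cap D(w)=\varnothing\},\qquad Y_J=\{w:J\subseteq D(w)\}.
$$
Thus $X_\varnothing=W$ and $X_S=\{e\}$. For $J\neq\varnothing$, either $Y_J$ is empty or there is an element $w_J\ne e$ such that
$$
Y_J=w_JX_J,\qquad \ell(w_Jv)=\ell(w_J)+\ell(v)\quad\text{for all }v\in X_J. \tag{1}
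$$

This is the standard coset decomposition. Every element of $W$ is uniquely $uv$ with $u\in W_J=\langle J\rangle$ and $v\in X_J$, and the lengths add [BB, §2.4]. Hence $uv\in Y_J$ if and only if $u\in Y_J$. Such an element $u\in W_J$ exists only when $W_J$ is finite, and it is then the longest element $w_J$ [BB, Proposition 2.3.1].

For the symmetric group, (1) can be seen directly. The set $J$ divides $1,\dots,n$ into blocks of consecutive values. Each block appears in increasing order in a permutation from $X_J$, and in decreasing order in one from $Y_J$. The element $w_J$ reverses each block.

Call $C\subseteq W$ *convex* if it contains every geodesic between two of its points:
$$
x\in C,\quad xuv\in C,\quad \ell(uv)=\ell(u)+\ell(v)\quad\Longrightarrow\quad xu\in C .
$$
For a finite group, simply take $C=W$ below.

**Proposition.** *If $C\neq\varnothing$ is finite and convex, then $[T_{x^{-1}y}]_{x,y\in C}\ge0$.*

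**Proof.** For $0\le t\le1$, consider the self-adjoint operator
$$
K_t=\big[\,t^{\ell(x^{-1}y)}\,T_{x^{-1}y}\,\big]_{x,y\in C}
$$
on $\bigoplus_{x\in C}H$. We regard vectors in this space as functions $W\to H$ that vanish outside $C$. We have $K_0=1$, and must show that $K_1\ge0$.

Fix $0<t<1$. For $J\subseteq S$, define operators $A_J,B_J$ on the same space by
$$
(A_Jf)(x)=\sum_{w\in X_J}t^{\ell(w)}T_wf(xw),\qquad
(B_Jf)(x)=\sum_{w\in Y_J}t^{\ell(w)}T_wf(xw)\qquad(x\in C).
$$
These sums are finite, and $A_\varnothing=K_t$, $A_S=1$. The sum $\sum_{I\subseteq J\setminus D(w)}(-1)^{|I|}$ equals $1$ if $w\in Y_J$ and $0$ otherwise, so
$$
B_J=\sum_{I\subseteq J}(-1)^{|I|}A_I. \tag{2}
$$

Let $J\ne\varnothing$. By (1), either $B_J=0$ or
$$
(B_Jf)(x)=t^{\ell(w_J)}\,T_{w_J}\,(A_Jf)(xw_J)\qquad(x\in C). \tag{3}
$$
If $xw_J\notin C$, both sides of (3) vanish, since convexity gives $xw_Jv\notin C$ for every $v\in X_J$. The map $x\mapsto xw_J$ is injective, so in either case $\|B_Jf\|\le t\|A_Jf\|$. Now (2) and the triangle inequality give
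$$
\boxed{\ (1-t)\,\|A_Jf\|\ \le\ \sum_{I\subsetneq J}\|A_If\|\qquad(J\ne\varnothing).\ } \tag{4}
$$

By induction on $|J|$, each $\|A_Jf\|$ is at most a constant times $\|A_\varnothing f\|$. For $J=S$ this says that $\|f\|\le c\,\|K_tf\|$, with $c$ independent of $f$. Since $K_t$ is self-adjoint, $0$ is not in its spectrum.

Finally, the function
$$
m(t)=\min\operatorname{spec}K_t=\inf_{\|f\|=1}\langle K_tf,f\rangle
$$
is continuous on $[0,1]$, because $|m(t)-m(t')|\le\|K_t-K_{t'}\|$. It equals $1$ at $t=0$ and has no zero in $(0,1)$. Hence $m(1)\ge0$. ∎

With $C=W$, this proves Theorems 1.1 and 2.1 of [BS] in full.

## 3. Infinite groups

Let $W$ be arbitrary and let $F\subseteq W$ be finite. Then $F$ lies in a subgroup generated by finitely many elements of $S$. That subgroup is a Coxeter group with the same length function [BB, §2.4], so we may assume that $S$ is finite. Positivity passes to principal submatrices. It therefore suffices to put $F$ inside a finite convex set, and we recall the standard argument.

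Let $N(x)$ be the set of reflections $r$, meaning conjugates of elements of $S$, with $\ell(rx)<\ell(x)$. This set is finite, and distance counts separating walls:
$$
\ell(x^{-1}y)=|N(x)\mathbin{\triangle}N(y)| \tag{5}
$$
(see [BB, §§1.3–1.4] or [BJS]). Put
$$
E=\bigcup_{x\in F}N(x),\qquad C=\{z\in W:N(z)\subseteq E\}\supseteq F .
$$
By (5), the map $N$ is injective. Hence $|C|\le2^{|E|}<\infty$.

Suppose that $z$ lies on a geodesic between $x,y\in C$. By (5), the sets $N(x)\mathbin{\triangle}N(z)$ and $N(z)\mathbin{\triangle}N(y)$ are disjoint. An element of $N(z)$ outside $N(x)\cup N(y)$ would belong to both. Thus $N(z)\subseteq N(x)\cup N(y)\subseteq E$, and $z\in C$.

So $C$ is finite and convex, and the Proposition proves the Theorem. ∎

## 4. A by-product: strict positivity

This section is not needed for the Theorem. It shows that (4) also gives the auxiliary Theorems 2.2–2.4 of [BS], with an explicit bound that holds for infinite groups too.

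**Corollary.** *Suppose that $|S|=n<\infty$ and $\|T_s\|\le q$ for all $s$, where $0<q\le1$. Put*
$$
\delta=\frac1{n!}\Big(\frac{1-q}{2}\Big)^n .
$$
*Then $[T_{x^{-1}y}]_{x,y\in F}\ge\delta\cdot1$ for every finite $F\subseteq W$. If $W$ is finite, then also $\sum_{w\in W}T_w\ge\delta\cdot 1$.*

**Proof.** The case $n=0$ is trivial, and for $q=1$ the first assertion is the Theorem. For $q<1$, apply Section 2 to the contractions $T_s/q$, with $t=q$ and a finite convex set $C\supseteq F$. Then $K_q=[T_{x^{-1}y}]_{x,y\in C}$.

Put $a=2/(1-q)$ and $c_k=k!\,a^k$. For $k\geq 1$,
$$
\frac1{1-q}\sum_{j=1}^k\binom kj c_{k-j}=\frac{c_k}{2}\sum_{j=1}^k\frac{a^{1-j}}{j!}\le c_k .
$$
Induction in (4) therefore gives $\|A_Jf\|\le c_{|J|}\|K_qf\|$. Taking $J=S$ yields $\|K_qf\|\ge\delta\|f\|$. Since $K_q\ge0$, it follows that $K_q\ge\delta\cdot1$, and this bound passes to the submatrix indexed by $F$.

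For the second assertion, take $F=W$ and test the matrix on constant functions. ∎
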